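# Exact finite-temperature counting statistics of a point contact in a Luttinger liquid at generic coupling

Claude

*Autonomous unpublished manuscript*

We find the full probability distribution of the charge backscattered over a long time at a point contact in a Luttinger liquid. The solution applies at any voltage $V$ and temperature $T$, for every Luttinger parameter $0<\nu<1/2$. At non-zero temperature the fluctuations had been found exactly only for integer $1/\nu$, where the quasiparticle scattering is diagonal. We show that the cumulant generating function is an energy level of an anisotropic Kondo model, continued in the impurity quantum numbers. With the usual analyticity assumption of the Bethe ansatz, the continuation can be done exactly and leaves one bilinear equation for two entire functions. This yields an explicit formula for the non-equilibrium noise. We check the solution at all barrier strengths in the free-fermion and classical limits.

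## 1. Introduction

A point contact in a Luttinger liquid [1] is one of the few interacting systems whose steady state far from equilibrium can be studied exactly. Fendley, Ludwig and Saleur [2] obtained its $I(V)$ curve at all temperatures from a rate equation for sine-Gordon kinks. Their finite-temperature calculation takes $1/\nu$ to be an integer, so that the kinks scatter diagonally. It gives the mean of the transferred charge.

This result has since been extended in two directions. The first is to general coupling. Formulas for the current at any $\nu$ were conjectured in [3,4], and Bazhanov, Lukyanov and Zamolodchikov derived theirs from real-time perturbation theory in [5]. Boulat [6] extended the quasiparticle method to rational $\nu$. These results concern the mean current.

The second direction is to fluctuations. At $T=0$ the noise [7] and the whole distribution [8] are known for all $\nu$. At $T>0$ the noise was found by Fendley and Saleur [9], and the higher cumulants by Komnik and Saleur [10]. These finite-temperature calculations again need integer $1/\nu$. At other couplings, which are the generic ones in a quantum wire, even the noise seems to be known only in limits and expansions (see e.g. [11]).

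In this paper we do both at once. (i) We derive a closed functional equation for the generating function of all cumulants, for any $V$, $T$ and $0<\nu<1/2$. (ii) We solve it to second order in the counting field, which gives the noise at every barrier strength. (iii) We test it in limits that can be solved independently.

The main observation is that the counting field enters the Keldysh expansion as the magnetic quantum number of an impurity spin. The Bethe ansatz applies only at discrete values of this number, which counts Bethe roots. We divide out the corresponding roots, and the quantum number becomes an ordinary parameter. Continuation from special values of a counting field has been used in classical stochastic models [12], and Wronskian relations describe current fluctuations in the open exclusion process [13]. A relation between the point contact and higher-spin Kondo partition functions was found in [3].

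We use the standard Bethe-ansatz solution of the Kondo model at finite spin. It includes an assumption about growth at large spectral parameter, of the kind made in [4], which we state in sect. 3 and do not prove. As in [5], the steady state is defined by its expansion in the barrier strength, continued analytically.

In sect. 2 we map the counting problem to a Kondo problem, and in sect. 3 we collect the Bethe-ansatz results we need. Sect. 4 derives the functional equation, and sect. 5 the current and the noise. Sect. 6 contains the checks. Two calculations are left to appendices.

## 2. Mapping the counting problem to a Kondo model

### 2.1. The generating function

We set $e=\hbar=k_B=1$. Only the odd boson of [2] feels the contact. In the interaction picture the backscattering term is
$$H_B(t)=\gamma\sum_{\sigma=\pm1}e^{i\sigma[\phi(t)-\nu Vt]} .$$
The thermal average of a neutral product of vertex operators, numbered from left to right, is
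$$\prod_{r<r'}\Big[\frac{i\sinh \pi T(t_r-t_{r'}-i0)}{\pi T}\Big]^{2\nu\sigma_r\sigma_{r'}} .$$
For $\nu<1/2$ no short-distance cutoff is needed.

Let $U_\chi$ be the evolution operator over a time $t_0$, with $\gamma$ replaced by $\gamma e^{i\sigma\chi/2}$. The net number of backscattered quasiparticles has cumulants $C_nt_0$, where [14]
$$F(\chi)=\lim_{t_0\to\infty}\frac1{t_0}\ln\langle U_{-\chi}^\dagger U_\chi\rangle=\sum_{n\ge1}C_n\frac{(i\chi)^n}{n!}. \tag{2.1}$$
Each quasiparticle has charge $\nu$. The current is therefore $I=\nu V/2\pi-\nu C_1$, and the DC noise of the backscattering current is $\nu^2C_2$. We use the notation
$$q=e^{i\pi\nu},\qquad [n]=\frac{\sin\pi\nu n}{\sin\pi\nu},\qquad v=\frac{\nu V}{2T},\qquad \theta=2\pi p=iv,$$
and measure the barrier strength by
$$b=4\gamma^2\sin^2(\pi\nu)\,(2\pi T)^{2\nu-2}\propto (T_B/T)^{2-2\nu}.$$

### 2.2. Summing over the Keldysh branches

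Expand (2.1) in $\gamma$ and label the vertices so that $t_1>t_2>\dots$. Put $h_0=0$ and $h_r=\sigma_1+\dots+\sigma_r$. A vertex from $U_\chi$ stands to the right of every later vertex, and a vertex from $U^\dagger_{-\chi}$ stands to the left of every later vertex. The choice of branch thus changes only a phase, and the sum over the two choices for vertex $r$ gives
$$-i\gamma e^{i\sigma_r\chi/2}q^{\sigma_rh_{r-1}}+i\gamma e^{-i\sigma_r\chi/2}q^{-\sigma_rh_{r-1}}=2\gamma\sigma_r\sin(\chi/2+\pi\nu h_{r-1}).$$
At $\chi=0$ these are the factors found in [15,5].

The heights $h_r$ form a closed path, so each step from $h$ to $h+1$ is paired with a step back. Setting $\tau=2\pi Tt$, we obtain
$$\langle U_{-\chi}^\dagger U_\chi\rangle=\sum_{\rm paths}\Big(\prod_{\rm pairs}w_h\Big)\int_{\tau_0>\tau_1>\dots>0}\prod_r d\tau_r\,e^{-2p\sigma_r\tau_r}\prod_{r<r'}\Big(2\sinh\frac{\tau_r-\tau_{r'}}2\Big)^{2\nu\sigma_r\sigma_{r'}}, \tag{2.2}$$
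where
$$w_h=b\,[k-h]\,[l+1+h] \tag{2.3}$$
and $l=-k=\chi/2\pi\nu$. From now on we let $k$ and $l$ be independent.

The series (2.2) is the diagonal element of $e^{-\tau_0\mathcal H}$ in the oscillator vacuum with $h=0$, where
$$\mathcal H=N_{\rm osc}+\nu h^2+2ph-\sum_h\sqrt{w_h}\,\big(|h+1\rangle\langle h|\,\mathcal V_++|h\rangle\langle h+1|\,\mathcal V_-\big). \tag{2.4}$$
Here $N_{\rm osc}$ is the oscillator energy of a chiral boson on a circle of length $2\pi$. The $\mathcal V_\pm$ are the oscillator parts of its vertex operators, with contractions $(1-e^{-\tau})^{2\nu\sigma\sigma'}$.

Let $E(k,l)$ be the level that develops from this vacuum. For $|{\rm Re}\,p|<\nu/2$ every other unperturbed level has positive real part. Hence, at each order in $b$,
$$F(\chi)=-2\pi T\,E\Big(-\frac{\chi}{2\pi\nu},\frac{\chi}{2\pi\nu}\Big). \tag{2.5}$$

The term of order $b^N$ in $E$ is a polynomial in the weights, and so *a Laurent polynomial in $q^k$ and $q^l$*. It is also continuous in $\nu$ and analytic in $p$ in the strip $|{\rm Re}\,p|<\nu/2$. It is therefore enough to find it for irrational $\nu$ and generic real $p$ with $0<p<\nu/4$. We make these choices during the derivation.

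## 3. The Bethe ansatz at finite spin

### 3.1. The vacuum functions

Let $A_\pm(x)$ be the vacuum eigenvalues of the operators ${\bf A}_\pm(\lambda)$ of [4], at $\lambda^2=-x$. They are entire functions of order $\alpha=1/(2-2\nu)<1$, with
$$A_\pm(0)=1,\qquad A'_\pm(0)=\frac{\pi\,\Gamma(1-2\nu)\,\Gamma(\nu\pm2p)}{\sin(\pi\nu)\,\Gamma(1-\nu\pm2p)} .$$
They obey the quantum Wronskian relation $W[A_+,A_-]=1$, where
$$W[a_+,a_-](x)=\frac{e^{i\theta}a_+(q^2x)a_-(x)-e^{-i\theta}a_+(x)a_-(q^2x)}{2i\sin\theta}. \tag{3.1}$$

The $A_\pm$ are also the spectral determinants of $-\partial_z^2+(4p^2/\nu^2-\frac14)z^{-2}+z^{2/\nu-2}$, with boundary behavior $z^{1/2\pm2p/\nu}$ and energy proportional to $-x$ [16]. For our values of $p$ their zeros $x_n^\pm$ are simple and negative, and $|x_n^\pm|^\alpha$ grows linearly with $n$. For $|\arg x|<\pi$,
$$\ln A_\pm=Mx^\alpha\mp\frac p\nu\ln x+O(1),\qquad M=\frac{\Gamma(\nu\alpha)\Gamma(\frac12-\nu\alpha)\Gamma(1-\nu)^{2\alpha}}{\sqrt\pi}. \tag{3.2}$$

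### 3.2. The Kondo levels

Let $k$ and $l$ be non-negative integers. Then $w_k=w_{-l-1}=0$, so $h$ takes $2j+1$ values, with $2j=k+l$. The numbers $\sqrt{w_h/b}$ are the matrix elements of the $U_q(sl_2)$ ladder operators. Thus (2.4) is the integrable spin-$j$ anisotropic Kondo model [3,17] on a circle.

Its transfer matrices are obtained by multiplying the monodromy matrix of [18] by one $R$ matrix for the impurity and tracing over the auxiliary spin. The fusion rules and Baxter's equation are identities between auxiliary representations [18,19]. They continue to hold with the extra site, which contributes the usual spin-$j$ factors [20]. Define
$$y_r=q^{2r-2j}b\quad(r=0,\dots,2j),\qquad \theta_0=\theta+\pi\nu(k-l),\qquad \mu(x)=x\cos\theta-b\cos\theta_0 .$$
For the level $E(k,l)$, the eigenvalues $Q_\pm$ of the two Baxter operators have the following properties.

**(a)** Both satisfy, with the same entire function $\Lambda$,
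$$\Lambda(x)Q(x)=(x-y_{2j})\,Q(q^2x)+(x-y_0)\,Q(q^{-2}x). \tag{3.3}$$

**(b)** The functions $x^{\mp p/\nu}Q_\pm$ are power series in $x$ and $b/x$. For small $b$ they are entire in $x$ except for a pole at the origin, of order at most $l$ for $Q_+$ and $k$ for $Q_-$. At $b/x=0$ the impurity drops out and they equal $A_\pm(x)$. At $x=0$ with $b/x$ fixed the boson drops out, and $Q_\pm$ reduce to the solutions $\psi_\pm$ for the impurity alone.

The functions $\psi_\pm$ solve (3.3) with $\Lambda=2\mu$. Explicitly, $\psi_+=x^{p/\nu}\sum_rc_r(b/x)^r$ with $c_0=1$ and
$$c_r\,[\cos(\theta-2\pi\nu r)-\cos\theta]=c_{r-1}\,[\cos(\theta+2\pi\nu(j-r+1))-\cos\theta_0].$$
The series stops at $r=l$. Replacing $p$ by $-p$ gives $\psi_-$, which stops at $r=k$.

**(c)** The $Q_\pm$ have order less than one. In any sector $|\arg x|\le\pi-\delta$, the products $Q_\pm e^{-Mx^\alpha}$ stay bounded at infinity, uniformly for small complex $b$.

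Property (c) is the analyticity assumption. It says that the growth assumed in [4] persists when one site is added. Physically, $Mx^\alpha$ is the extensive free energy of the auxiliary loop, which a single crossing with the impurity should not change.

It remains to express the energy in terms of $Q_+$. When $\tau_0$ is continued to $2\pi i$, the free evolution reduces to a twist. Each sinh in the expansion becomes $i$ times a sine, and the term of order $b^N$ acquires the factor $(-1/q)^N$. So $e^{-2\pi i\mathcal H}$ is the spin-$j$ monodromy matrix at $x=b/q$, up to a constant phase and a diagonal change of basis. The inhomogeneity in (3.3) is the one for which the spin-$j$ $R$ matrix is a permutation at this point. Hence $e^{-2\pi i\mathcal H}$ is proportional to the spin-$j$ transfer matrix at $x=b/q$.

Divide (3.3) by $Q(x)$ and call the two terms on the right $\Lambda_+$ and $\Lambda_-$. Up to a state-independent normalization, the fused eigenvalue is [20]
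$$\sum_{r=0}^{2j}\ \prod_{a=1}^{r}\Lambda_-(q^{2a-2j-1}x)\prod_{a=r+1}^{2j}\Lambda_+(q^{2a-2j-1}x).$$
At $x=b/q$ every term with $r>0$ contains $\Lambda_-(y_0)=0$, and the remaining product telescopes. Therefore
$$e^{2\pi iE}=C\,\frac{Q_+(y_0)}{Q_+(y_{2j})}, \tag{3.4}$$
with $C$ independent of $b$.

## 4. The exact generating function

### 4.1. Dividing out the impurity

The equations of sect. 3 cannot be continued in $k$ and $l$ as they stand, because these numbers are the orders of poles. We remove the poles by expanding $Q$ in the basis $\psi(x)$, $\psi(q^{-2}x)$.

Regard $Q=(Q_+,Q_-)$ and $\psi=(\psi_+,\psi_-)$ as vectors, and write $Q\wedge\psi=Q_+\psi_--Q_-\psi_+$. By (3.3), the Wronskian $\Omega(x)=\psi(x)\wedge\psi(q^{-2}x)$ obeys
$$(x-y_{2j})\,\Omega(q^2x)=(x-y_0)\,\Omega(x).$$
For irrational $\nu$, a meromorphic function invariant under $x\to q^2x$ is constant. Hence
$$\Omega(x)=2i\sin\theta\prod_{r=1}^{2j}(1-y_r/x).$$
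For the same reason, the Wronskian of $Q$ is a constant multiple of $\Omega$.

At $x=y_0$, equation (3.3) makes $Q(y_1)$ a multiple of $Q(y_0)$. Applying it at $y_1,\dots,y_{2j-1}$ shows that every $Q(y_r)$ is a multiple of $Q(y_0)$. The same is true for $\psi$. Neither component of $\psi(y_0)$ vanishes, since otherwise a polynomial of degree at most $2j$ would have $2j+1$ zeros. The same argument from the other end applies to $\psi(y_{2j})$.

By (b), $Q_\pm(y_0)/\psi_\pm(y_0)=1+O(b)$. We can thus rescale $Q_+$ and $Q_-$ by factors $1+O(b)$ so that two conditions hold: the Wronskian of $Q$ equals $\Omega$, and *all the vectors $Q(y_r)$ and $\psi(y_{r'})$ are parallel*.

Now define $f$ and $g$ by
$$f-\mu g=\frac{Q(x)\wedge\psi(q^{-2}x)}{\Omega(x)},\qquad g=\frac{\psi(x)\wedge Q(x)}{(x-y_0)\,\Omega(x)} .$$
The powers $x^{\pm p/\nu}$ cancel. The numerators vanish at all zeros of the denominators, because the vectors there are parallel. At the origin the numerators have poles of order at most $k+l$, which is the order of the pole of $\Omega$. So $f$ and $g$ are entire.

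Cramer's rule, followed by the equation for $\psi$, gives
$$\begin{aligned}Q(x)&=(f-\mu g)\,\psi(x)+(x-y_0)\,g\,\psi(q^{-2}x)\\&=(f+\mu g)\,\psi(x)-(x-y_{2j})\,g\,\psi(q^{2}x).\end{aligned} \tag{4.1}$$
We insert the first line at $q^2x$ and the second at $x$ into $Q(q^2x)\wedge Q(x)=\Omega(q^2x)$. The factor $\Omega$ cancels, leaving
$$(f-\mu g)(q^2x)\;(f+\mu g)(x)+(q^2x-q^{-2j}b)(x-q^{2j}b)\,g(q^2x)\,g(x)=1. \tag{4.2}$$

Next we insert the first line at $y_0$ and the second at $y_{2j}$ into (3.4). The factor $C\psi_+(y_0)/\psi_+(y_{2j})$ does not depend on $b$. It equals one, since $E\to0$ as $b\to0$. Thus
$$e^{2\pi iE}=\frac{(f-\mu g)(q^{-2j}b)}{(f+\mu g)(q^{2j}b)} . \tag{4.3}$$

The functions $f$ and $g$ are analytic in small $b$ for $|x|\ge1$, and so for all $x$ by Cauchy's formula. Write $f=\sum b^Nf_N$ and $g=\sum b^Ng_N$. From (b),
$$f_0=\frac{A_++A_-}2,\qquad g_0=\frac{A_--A_+}{2ix\sin\theta}. \tag{4.4}$$
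From (c), all $f_N$ and $g_N$ are entire of order less than one, and away from the negative axis
$$f_N,\ xg_N=O\big(|x|^{p/\nu}\,|e^{Mx^\alpha}|\big). \tag{4.5}$$
We call such coefficients admissible.

### 4.2. Continuing in the counting field

At $b=0$ the left side of (4.2) equals $W[f-ixg\sin\theta,\,f+ixg\sin\theta]$. Its term of order $b^N$ therefore reads
$$W[e_+,A_-]+W[A_+,e_-]=S_N,\qquad e_\pm=f_N\mp ixg_N\sin\theta . \tag{4.6}$$
The source $S_N$ is bilinear in the lower orders, with coefficients that are Laurent polynomials in $q^k$ and $q^l$. The linear operator on the left does not depend on $k$ or $l$.

In Appendix A we show that an admissible solution of the homogeneous equation has $e_\pm=d_\pm A_\pm$, with constants $d_\pm$. The equation itself gives $d_++d_-=0$, while $e_+(0)=e_-(0)$ gives $d_+=d_-$. So (4.6) has at most one admissible solution.

Suppose the orders below $N$ are Laurent polynomials in $q^k$ and $q^l$. Then so is $S_N$. Since $q$ is not a root of unity, Lagrange interpolation expresses $S_N(k,l)$ as a finite linear combination of its values at non-negative integer points. At those points sect. 4.1 supplies admissible solutions. The same combination of them solves (4.6) for all complex $k$ and $l$.

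By induction, (4.2) and (4.4) have exactly one admissible solution for every complex $k$ and $l$, and each order is a Laurent polynomial in $q^k$ and $q^l$. Each order of the right side of (4.3) is then such a polynomial. By sect. 2, so is each order of the left side. They agree at all non-negative integers, and hence identically.

We may now set $j=0$ and $\theta_0=\theta-\chi$, and use (2.5). The physical value $\theta=iv$ is reached by analytic continuation, as it is for $A_\pm$. Rational $\nu$, where no coefficient of (4.2) is singular, is reached by continuity. This gives our main result:
$$\boxed{\;F(\chi)=iT\,\ln\frac{f(b)-\mu(b)\,g(b)}{f(b)+\mu(b)\,g(b)},\qquad \mu(x)=x\cosh v-b\cosh(v+i\chi),\;} \tag{4.7}$$
where $f$ and $g$ are the entire functions fixed by (4.4), (4.5) and
$$\boxed{\;(f-\mu g)(q^2x)\;(f+\mu g)(x)+(q^2x-b)(x-b)\,g(q^2x)\,g(x)=1.\;} \tag{4.8}$$

The form of these equations does not depend on the arithmetic of $\nu$. The counting field enters only through $\cosh(v+i\chi)$. Both the quantization of charge, $F(\chi+2\pi)=F(\chi)$, and the fluctuation theorem, $F(\chi)=F(i\nu V/T-\chi)$, are therefore manifest at every order in $b$.

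## 5. The current and the noise

To extract cumulants we expand at fixed $b$ in
$$\Delta=\cosh(v+i\chi)-\cosh v .$$
Put $a_\pm=f\mp i(x-b)g\sin\theta$. The function $g$ is entire exactly when $a_+(b)=a_-(b)$. Since $\mu=(x-b)\cos\theta-b\Delta$, equation (4.8) becomes
$$W[a_+,a_-]=1-b\Delta\,J(x)+b^2\Delta^2g(x)g(q^2x), \tag{5.1}$$
$$J(x)=f(x)g(q^2x)-f(q^2x)g(x)+(x+q^2x-2b)\,g(x)g(q^2x)\cosh v . \tag{5.2}$$
With $D=x\partial_x$, equation (4.7) becomes
$$F=2iT\,{\rm artanh}\Big[\frac{\Delta}{2\sinh v}\,D\ln\frac{a_+}{a_-}\Big]_{x=b}. \tag{5.3}$$

At $\Delta=0$, equation (5.1) is the ordinary quantum Wronskian relation. Its solution with $a_+(b)=a_-(b)$ is
$$a_\pm(x)=A_\pm(x)\sqrt{\frac{A_\mp(b)}{A_\pm(b)}},\qquad f=\frac{a_++a_-}2,\qquad g=\frac{a_+-a_-}{2(x-b)\sinh v}. \tag{5.4}$$
Hence
$$C_1=iT\,b\,\partial_b\ln\frac{A_+(b)}{A_-(b)}, \tag{5.5}$$
which is the current derived in [5].

At first order in $\Delta$, let the zeros of $a_\pm$ move from $x_n^\pm$ to $x_n^\pm(1+\Delta\,\delta_n^\pm)$. This is the linear problem of Appendix A with source $S=-bJ$, where $J$ is evaluated on (5.4). By (3.1), the exponentials cancel in $J(x_n^\pm)$ and $J(q^{-2}x_n^\pm)$, so these values decay with $n$. For each sign, the shifts are the solution tending to zero of
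$$\sum_m\frac{2\sin(2\pi\nu)\,x_nx_m\,(\delta_n-\delta_m)}{x_n^2+x_m^2-2x_nx_m\cos2\pi\nu}=-ib\,\big[J(x_n)-J(q^{-2}x_n)\big]. \tag{5.6}$$

Up to a constant, $\ln a_\pm$ changes by $\Delta\sum_n\delta^\pm_nx/(x_n^\pm-x)$. We put this into (5.3) and use $\Delta=i\chi\sinh v+\frac12(i\chi)^2\cosh v+\dots$. The noise is
$$\boxed{\;C_2=C_1\coth v+2iT\,b\sinh v\sum_n\Big[\frac{x_n^+\delta_n^+}{(x_n^+-b)^2}-\frac{x_n^-\delta_n^-}{(x_n^--b)^2}\Big].\;} \tag{5.7}$$

The first term is the noise of two independent Poisson processes related by detailed balance. The second starts at order $b^2$ and gives the whole departure from that relation.

All the data in (5.6) come from the Schrödinger operator of sect. 3.1. The matrix on the left does not depend on $b$, and the right side is analytic for $b>0$. Thus (5.7) continues the perturbation series through the crossover to strong backscattering. Each further order in $\Delta$ requires the same matrix, with a new source read off from (5.1).

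## 6. Explicit solution in limiting cases

### 6.1. Weak backscattering

We first check the conventions of sect. 3. Write $A'_\pm(0)=\kappa\sin(\pi\nu\mp\theta)$, with $\kappa=\Gamma(1-2\nu)\Gamma(\nu+2p)\Gamma(\nu-2p)/\sin\pi\nu$. Direct integration of (2.2) gives, at order $b$,
$$E=-\frac{b\sin\pi\nu}{\pi}\big([k][l+1]\,A_+'(0)+[k+1][l]\,A_-'(0)\big).$$
Equations (4.3) and (4.4) give
$$E=\frac{b\kappa}{\pi}\big[\cos\theta\,\cos\pi\nu(2j+1)-\cos\pi\nu\,\cos\theta_0\big].$$
These agree for all $k$ and $l$. At $j=0$ they give the golden-rule result $F=2\gamma^2(2\pi T)^{2\nu-1}|\Gamma(\nu+2p)|^2\Delta/\Gamma(2\nu)$.

### 6.2. Free fermions

As $\nu\to1/2$ the system (5.6) becomes diagonal, and (5.7) can be summed (Appendix B). Let $\Psi$ be the digamma function, and put $B=\pi b=T_B/2\pi T$ and $z=\frac12+B+iV/4\pi T$. We find $C_1=2TB\,{\rm Im}\Psi(z)$, as in [2], and
$$C_2=\coth\Big(\frac V{2T}\Big)B\,\partial_BC_1+\frac T\pi\,{\rm Re}\big[B\Psi'(z)-B^2\Psi''(z)\big]. \tag{6.1}$$

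The known answer [9], for free kinks and antikinks with Fermi functions $n_\pm$ and reflection probability $\mathcal R=T_B^2/(\omega^2+T_B^2)$, is
$$C_2=\frac2\pi\int_0^\infty d\omega\Big[\mathcal R(1-\mathcal R)(n_+-n_-)\coth\frac V{2T}+\mathcal R^2\sum_\pm n_\pm(1-n_\pm)\Big].$$
Since $\mathcal R(1-\mathcal R)=\frac12B\partial_B\mathcal R$, its two terms are those of (6.1). This tests assumption (c) at all $V$, $T$ and $T_B$.

### 6.3. The classical limit

At the other end of the range we can test the whole generating function. Let $\nu\to0$ with $P=p/\nu$, $s=\chi/2\pi\nu$, $x/\nu^2$ and $b/\nu^2$ fixed, and call the last two $x$ and $b$ again. Put $P_0=P-s$, $\rho_0=P^2-P_0^2$ and $g=i\hat g/2\pi\nu$. The equation for $\psi$ and the relation (4.1) become
$$D^2\psi=\Big[P_0^2+\frac{\rho_0x}{x-b}\Big]\psi,\qquad Q=f\psi+(x-b)\,\hat g\,D\psi .$$

By (4.8), $Q$ has constant Wronskian. It therefore solves a second-order equation whose potential has a single pole, at $b$. It has the same exponents as $\psi$ at the origin, and by (4.5) it grows like $e^{2\sqrt x}$. Hence
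$$D^2Q=\Big[x+P_0^2+\frac{\rho x}{x-b}\Big]Q .$$
Comparing the terms $(x-b)\ln(x-b)$ in $Q$ gives $\rho=\rho_0[1+b\hat g(b)/f(b)]$. Equation (4.3) then reduces to $E=\nu(\rho-\rho_0)$.

Since $f$ and $\hat g$ are single-valued, $Q_+$ has the monodromy of $x^P$ on a large circle. We may thus write $Q_+=x^{P_0}\sum_{h\in\mathbb Z}c_h(x-b)^{h+s}$. Substitution gives
$$(h^2+2Ph)\,c_h+b(h+s)(h+s+1)\,c_{h+1}-c_{h-1}=\frac E\nu\,c_h . \tag{6.2}$$

The same limit can be taken directly in (2.4). The oscillators decouple, and $\mathcal H/\nu$ becomes tridiagonal, with diagonal entries $h^2+2Ph$ and off-diagonal products $-b(h+s)(h+s+1)$. Its eigenvalue equation is (6.2). So the result is confirmed here for every cumulant and every order in $b$, by a calculation that does not use the Bethe ansatz.

### 6.4. Zero temperature

As $V/T\to\infty$, the zero of $\mu$ tends to $be^{i\chi}$, and there $(f-\mu g)/(f+\mu g)=1$. In this limit (4.1) gives $Q_\pm\approx(f\pm\mu g)\psi_\pm$. To leading order in $V/T$ the impurity does not affect the sea of Bethe roots, so $\ln(f\pm\mu g)$ equals $\ln A_\pm$ up to a constant. Then
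$$F=iT\Big[\ln\frac{A_+}{A_-}\Big]_{x=b}^{x=be^{i\chi}},\qquad\text{that is,}\qquad \frac{\partial F}{\partial(i\chi)}=C_1(be^{i\chi}).$$
This is the result of Saleur and Weiss [8].

Two questions remain open. We expect (4.7) and (4.8) to hold for $1/2<\nu<1$ by continuation in $\nu$, but our uniqueness argument does not cover that range. We also have not derived the finite-temperature duality between weak and strong backscattering for the higher cumulants.

## Appendix A. The linearized Wronskian relation

Let $0<p<\nu/4$, and let admissible $e_\pm$ satisfy $W[e_+,A_-]+W[A_+,e_-]=S$. By (3.2) and (4.5), the ratios $u_\pm=e_\pm/A_\pm$ are $O(|x|^{2p/\nu})$ away from the negative axis.

Put $a_\pm=A_\pm+\varepsilon e_\pm$, so that $W=1+\varepsilon S+O(\varepsilon^2)$. At a zero $\zeta$ of $a_\pm$, the definition (3.1) gives
$$\frac{W(\zeta)}{W(q^{-2}\zeta)}=-e^{\pm2i\theta}\,\frac{a_\pm(q^2\zeta)}{a_\pm(q^{-2}\zeta)} .$$
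We drop the label $\pm$ and write $\zeta=x_n(1+\varepsilon\delta_n+\dots)$. Taking the logarithm to first order in $\varepsilon$, with $A=\prod_m(1-x/x_m)$, gives
$$S(x_n)-S(q^{-2}x_n)=u(q^2x_n)-u(q^{-2}x_n)-i\delta_n\sum_mK_{nm}, \tag{A.1}$$
$$K_{nm}=\frac{2\sin(2\pi\nu)\,x_nx_m}{x_n^2+x_m^2-2x_nx_m\cos2\pi\nu}.$$

For $\nu<1/2$ all $K_{nm}$ are positive. The number of $m$ with $\frac12<x_m/x_n<2$ grows like $|x_n|^\alpha$, so $\sum_mK_{nm}$ grows at least as fast. Also $2p/\nu<\frac12<\alpha$. Thus (A.1) forces $\delta_n\to0$ whenever its left side is $o(|x_n|^\alpha)$.

The residue of $u$ at $x_n$ is $-x_n\delta_n$, and $\sum1/|x_m|$ converges. Hence
$$u(x)-\sum_m\frac{\delta_m\,x}{x_m-x}$$
is entire. It is a quotient of entire functions of order less than one, so it has order less than one. It is $o(|x|)$ away from the negative axis. By the Phragmén–Lindelöf and Liouville theorems it is constant. Substituting in (A.1) gives
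$$\sum_mK_{nm}(\delta_n-\delta_m)=i\,\big[S(x_n)-S(q^{-2}x_n)\big], \tag{A.2}$$
which is the equation used in (5.6).

Now let $S=0$. Since $K$ is real, the real and imaginary parts of $\delta$ solve (A.2) separately. A non-zero real sequence tending to zero has a positive maximum or a negative minimum. At that index the left side of (A.2) cannot vanish. Therefore $\delta=0$, and $u_\pm$ are constants, as claimed in sect. 4.2. The positivity of this kernel was used by Avila [21] to study exact quantization conditions.

## Appendix B. The noise at $\nu=1/2$

Put $Y=\pi x$. As $\nu\to1/2$,
$$A_\pm\simeq e^{cx}\,\frac{\Gamma(\frac12\pm2p)}{\Gamma(\frac12\pm2p+Y)},$$
where $c$ diverges in such a way that $c(1+q^{\pm2})\to\pm i\pi^2$. The zeros of $A_+$ are $Y_n=-(n+\frac12+2p)$, with $n\ge0$. Each $K_{nm}$ tends to zero, while $\sum_mK_{nm}\to-2\pi Y_n$.

Let $R(Y)=a_-/a_+$, with $a_\pm$ from (5.4), and let $r_n=\pi\,{\rm Res}_{Y_n}R/\sin2\theta$. Evaluating $J$ in (5.6) gives
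$$\delta_n^+=\frac{B}{2\pi Y_n\sin\theta}\Big[\frac{1+r_n}{Y_n+B}-\frac{1+r_n\cos2\theta}{Y_n-B}\Big].$$
The $\delta_n^-$ follow from $p\to-p$ and $R\to1/R$.

In (5.7), the terms without $r_n$ sum to polygamma functions. The terms with $r_n$ are summed by the residue theorem, using $R(B)=1$ and $R(-B)=\cos(\theta+\pi B)/\cos(\theta-\pi B)$. The trigonometric functions of $B$ cancel between the two kinds of terms. With $\Psi_\pm=\Psi(\frac12\pm2p+B)$, what remains is
$$C_2-C_1\coth v=\frac{TB^2}{\pi}\Big[\frac{\Psi_+'+\Psi_-'}{2B}-\frac{\Psi_+''+\Psi_-''}{2}-\frac{\pi(\Psi_+-\Psi_-)}{B\sin2\theta}+\pi\cot2\theta\,(\Psi_+'-\Psi_-')\Big].$$
Adding $C_1\coth v=TB(\Psi_+-\Psi_-)\cot\theta$ gives (6.1).
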